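\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{statement}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tr}{Tr}
\def\hwc{\mathsf{(HWC)}}
\def\src{\mathsf{(SRC)}}
\def\li{\mathsf{(LI)}}
\numberwithin{equation}{section}

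\begin{document}
\baselineskip=15pt
\title[Huneke--Wiegand conjecture and inseparable extensions]{Huneke--Wiegand conjecture and purely inseparable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Auslander's rigidity theorem for Tor over a regular local ring of characteristic $p$ remains true after any finite number of $p$-th roots are adjoined. This gives complete intersection domains of every positive dimension and every codimension over which all finitely generated modules are Tor-rigid. We deduce the Huneke--Wiegand conjecture for these rings, and a form of the Auslander--Reiten conjecture in which one vanishing Ext module suffices. In dimension one it is enough to make the hypothesis modulo a parameter, so that separable extensions and rings of mixed characteristic are included.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Huneke--Wiegand conjecture} \cite{HW} predicted that $M\otimes_RM^\ast$ has torsion whenever $M$ is a nonfree torsionfree finitely generated module over a one-dimensional Gorenstein local domain $R$. Celikbas and Takahashi \cite[Section 5]{CT} formulated it as the following condition on a local ring $R$ of any dimension, and pointed out that it would imply the Auslander--Reiten conjecture \cite{AR} for Gorenstein domains.
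\begin{quote}
\begin{enumerate}
\item[$\hwc$] A torsionfree $R$-module $M$ is free as soon as $M\otimes_RM^\ast$ is reflexive.
\end{enumerate}
\end{quote}
Gorenstein domains violating $\hwc$ were found recently by Pham \cite{P} and by Christensen, Gerko and Iyengar \cite{CGI}. What remains of the conjecture is the case of complete intersections, which is singled out in \cite{CT}. Huneke and Wiegand \cite{HW} settled it for hypersurfaces. In higher codimension there are results for special modules: those of bounded Betti numbers \cite{Ce}, two-generated monomial ideals of numerical semigroup rings \cite{GL}, and certain other ideals \cite{HIW}.

The difficulty lies in the rigidity of Tor. Auslander \cite{Au} and Lichtenbaum \cite{L} proved that over a regular local ring $\Tor_n(M,N)=0$ implies $\Tor_{>n}(M,N)=0$. Some hypersurfaces share this property \cite{D,HW}. All hypersurfaces satisfy the following weaker \emph{second rigidity condition}, which is the source of the positive result in \cite{HW}.
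\begin{quote}
\begin{enumerate}
\item[$\src$] If $M$ and $N$ are $R$-modules such that $M$ has a rank and $M\otimes_RN$ is reflexive, then $\Tor^R_{>0}(M,N)=0$.
\end{enumerate}
\end{quote}
In codimension $c$, however, the general theorem of Murthy \cite{Mu} requires $c+1$ consecutive vanishing Tor modules, and the extensions of $\src$ in \cite{HJW} need additional hypotheses on the modules. We have not found in the literature a complete intersection domain of codimension at least two that is shown to satisfy $\hwc$, or to have only Tor-rigid modules.

In this paper we show that purely inseparable equations cause no loss of rigidity, however many there are. Let $S$ be a local ring of prime characteristic $p$. By a \emph{$p$-radical extension} of $S$ we mean an $S$-algebra of the form
$$
S[Y_1,\dots,Y_c]/(Y_1^{q_1}-a_1,\dots,Y_c^{q_c}-a_c),
$$
where $c\ge0$, each $q_i$ is a power of $p$, and $a_i\in S[Y_1,\dots,Y_{i-1}]$ is arbitrary. Our first result carries the theorems of Auslander, and of Huneke and Wiegand, over to these rings.

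\begin{thm}\label{A}
Let $R$ be a $p$-radical extension of a local ring $S$.
\begin{enumerate}[\rm(1)]
\item Suppose that $S$ is regular. Then every $R$-module $M$ is Tor-rigid. If $\Ext_R^n(M,M)=0$ for one integer $n>0$, then $\pd_RM<n$.
\item Suppose that $S$ is regular or a hypersurface. Then $R$ satisfies $\src$. If $R$ is a domain, then it satisfies $\hwc$.
\end{enumerate}
\end{thm}

The rings in (1) include domains with an isolated singularity of any prescribed positive dimension and any prescribed codimension; see Example \ref{isolated}.

Our second result says that in dimension one the equations may be deformed arbitrarily along a parameter.

\begin{thm}\label{B}
Let $(R,\m)$ be a one-dimensional local ring with a nonzerodivisor $t\in\m$ such that $R/tR$ is a $p$-radical extension of an Artinian local principal ideal ring. Then every $R$-module $M$ that has a rank is Tor-rigid, and $\Ext^n_R(M,M)=0$ for one integer $n>0$ implies $\pd_RM<n$. If $R$ is a domain, then it satisfies $\hwc$.
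\end{thm}

For instance, let $(V,tV)$ be a discrete valuation ring of residue characteristic $p$. Then Theorem \ref{B} applies to
$$
R=V[[Y_0,\dots,Y_c]]/(Y_0^{e}-tg_0,\ Y_1^{q_1}-tg_1,\ \dots,\ Y_c^{q_c}-tg_c)
$$
for every integer $e>0$, all powers $q_i$ of $p$, and all power series $g_i$.

The proofs are elementary. They rest on the fact that $R\otimes_SM$ is an iterated extension of copies of $M$. A filtration of the same kind underlies the theorem of Avramov and Miller \cite{AM} that the Frobenius endomorphism of a complete intersection is rigid; see also Dutta \cite{Du}. That theorem concerns particular modules over an arbitrary complete intersection, whereas ours concern arbitrary modules over particular ones. The Artinian model for our arguments is the group algebra of an abelian $p$-group in characteristic $p$. There both rigidity and the length inequality of Section 4 follow from classical facts about the homology of $p$-groups.

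We do not settle $\hwc$ for all complete intersection domains, and we obtain nothing new in equal characteristic zero. The Auslander--Reiten conjecture for commutative rings also remains open; see \cite{Ly} for recent progress and \cite{O} for a noncommutative counterexample.

Section 3 treats rigidity over $p$-radical extensions, and Section 4 completes the proofs of both theorems. In Section 5 we give examples and explain the limits of the method.

\section{Basic definitions}

In this section we fix our terminology and recall some standard facts, for which \cite{AB} and \cite{BH} are references.

\begin{statement}
All rings are commutative and Noetherian, and all modules are finitely generated. We let $(R,\m)$ be a local ring. For an $R$-module $M$ we put $M^\ast=\Hom_R(M,R)$ and write $\ell_R(M)$ for its length. The zero module has infinite depth and counts as maximal Cohen--Macaulay. A \emph{hypersurface} is a ring $Q/(f)$, where $Q$ is a regular local ring and $f$ is a nonzero nonunit.
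\end{statement}

\begin{statement}
An $R$-module $M$ \emph{has rank $r$} if $M_\p$ is free of rank $r$ for each associated prime $\p$ of $R$. In this case the syzygies of $M$ have a rank too, and $\Tor_i^R(M,N)$ is a torsion module for every $N$ and every $i>0$.
\end{statement}

\begin{statement}
An $R$-module $M$ is \emph{Tor-rigid} if, for every $R$-module $N$ and every $n>0$, the vanishing of $\Tor^R_n(M,N)$ implies $\Tor_{>n}^R(M,N)=0$. Replacing $N$ by a syzygy, one sees that it is enough to check this for $n=1$.
\end{statement}

\begin{statement}\label{transpose}
Let $\cdots\to F_1\to F_0\to M\to0$ be a minimal free resolution. We write $\Omega^nM$ for the $n$-th syzygy of $M$, and $\Tr M$ for the cokernel of $F_0^\ast\to F_1^\ast$. The following hold for all $R$-modules $N$ and all $n>0$.
\begin{enumerate}[(1)]
\item By definition there is an exact sequence
$$
0\to\Ext^n_R(M,R)\to\Tr\Omega^{n-1}M\to F_{n+1}^\ast\to\Tr\Omega^nM\to0.
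$$
\item By \cite[(2.8)]{AB} there is an exact sequence
\begin{multline*}
\Tor_2^R(\Tr\Omega^nM,N)\to\Ext_R^n(M,R)\otimes_RN\\
\to\Ext^n_R(M,N)\to\Tor_1^R(\Tr\Omega^nM,N)\to0.
\end{multline*}
\item The module $\Tor_1^R(\Tr M,N)$ is the quotient of $\Hom_R(M,N)$ by the maps that factor through a free module \cite[(3.9)]{Y}. In particular, if $\Tor_1^R(\Tr M,M)=0$, then $M$ is free.
\end{enumerate}
\end{statement}

\begin{statement}\label{gor}
Suppose that $R$ is Gorenstein.
\begin{enumerate}[(1)]
\item An $R$-module $L$ is reflexive if and only if $\depth L_\p\ge\min\{2,\dim R_\p\}$ for all $\p\in\Spec R$. Hence an extension of reflexive modules is reflexive.
\item Each maximal Cohen--Macaulay $R$-module $L$ fits into an exact sequence $0\to L\to G\to L'\to0$ with $G$ free and $L'$ maximal Cohen--Macaulay. One has $\Ext^1_R(L',R)=0$.
\end{enumerate}
\end{statement}

\begin{statement}\label{radical}
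We call a $p$-radical extension \emph{simple} if it has the form $S[Y]/(Y^q-a)$, where $a\in S$ and $q$ is a power of $p$. Every $p$-radical extension $R$ of a local ring $S$ is reached by finitely many simple ones, and has the following properties.
\begin{enumerate}[(1)]
\item $R$ is a free $S$-module of finite rank, and each element of $R$ has a $p^j$-th power in $S$ for some $j$. Hence $\Spec R\to\Spec S$ is a homeomorphism, and $R$ is local.
\item If $\p\in\Spec R$ and $\q=\p\cap S$, then $R_\p=R\otimes_SS_\q$ is a $p$-radical extension of $S_\q$. The two rings have the same dimension, and an $R_\p$-module has the same depth over both.
\item If $S$ is Gorenstein, or a complete intersection, then so is $R$. In this case, by (2) and \ref{gor}(1), an $R$-module is reflexive over $R$ if and only if it is reflexive over $S$. Moreover, an $R$-module that has a rank over $R$ has a rank over $S$.
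\end{enumerate}
\end{statement}

\section{A generalization of the rigidity theorems}

The aim of this section is to extend the following two theorems to $p$-radical extensions.

\begin{thm}[Auslander \cite{Au}, Lichtenbaum \cite{L}]\label{AL}
Every module over a regular local ring is Tor-rigid.
\end{thm}

\begin{thm}[Huneke--Wiegand {\cite[(2.7)]{HW}}]\label{SRT}
Regular local rings and hypersurfaces satisfy $\src$.
\end{thm}

We begin with two lemmas. The first is the only place where the characteristic is used in an essential way.

\begin{lem}\label{filt}
Let $R=S[Y]/(Y^q-a)$ be a simple $p$-radical extension, and let $M$ be an $R$-module. Regard $R\otimes_SM$ as an $R$-module through its left factor. Then there is a filtration by $R$-submodules
$$
R\otimes_SM=L_0\supseteq L_1\supseteq\dots\supseteq L_q=0
$$
such that $L_i/L_{i+1}\cong M$ for all $0\le i<q$.
\end{lem}

\begin{proof}
Let $y$ be the class of $Y$ in $R$, and set $z=y\otimes1-1\otimes y\in R\otimes_SR$. In the polynomial ring $R[Y]$ we have $Y^q-a=(Y-y)^q$. Therefore $R\otimes_SR$, viewed as an algebra over its right factor, is isomorphic to $R[Z]/(Z^q)$, with $Z$ corresponding to $z$. It follows that
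$$
R\otimes_SM\cong(R\otimes_SR)\otimes_RM=\bigoplus_{j=0}^{q-1}z^j\otimes M.
$$
Put $L_i=z^i(R\otimes_SM)$. These are $(R\otimes_SR)$-submodules with $L_q=0$, and $L_i/L_{i+1}$ is isomorphic to $M$ over the right factor for $0\le i<q$. Since $z$ annihilates $L_i/L_{i+1}$, the two factors act on it in the same way.
\end{proof}

\begin{lem}\label{step}
Let $R$ be a simple $p$-radical extension of $S$, let $M,N$ be $R$-modules, and let $n>0$ be an integer with $\Tor_n^R(M,N)=0$.
\begin{enumerate}[\rm(1)]
\item One has $\Tor_n^S(M,N)=0$.
\item If $\Tor_{>n}^S(M,N)=0$, then $\Tor^R_{>n}(M,N)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the filtration of Lemma \ref{filt}. As $R$ is flat over $S$, there are isomorphisms
\begin{equation}\label{base}
\Tor_j^R(L_0,N)\cong\Tor_j^S(M,N)\quad\text{for all }j\ge0.
\end{equation}
Descending induction on $i$ gives $\Tor_n^R(L_i,N)=0$ for all $i$. The case $i=0$ is (1). The case $i=1$ and the exact sequence $0\to L_1\to L_0\to M\to0$ show that $\Tor^R_{n+1}(M,N)$ is a quotient of $\Tor_{n+1}^S(M,N)$. Under the hypothesis of (2) it is therefore zero, and we can repeat the argument with $n+1$ in place of $n$.
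\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{ascent}
Let $R$ be a $p$-radical extension of a local ring $S$.
\begin{enumerate}[\rm(1)]
\item An $R$-module that is Tor-rigid over $S$ is Tor-rigid over $R$.
\item If $S$ is Gorenstein and satisfies $\src$, then $R$ satisfies $\src$.
\end{enumerate}
\end{thm}

\begin{proof}
By induction we may assume that the extension is simple.

(1) Let $M$ be an $R$-module that is Tor-rigid over $S$, and suppose that $\Tor_n^R(M,N)=0$ with $n>0$. Lemma \ref{step}(1) gives $\Tor_n^S(M,N)=0$. Hence $\Tor^S_{>n}(M,N)=0$, and Lemma \ref{step}(2) applies.

(2) Let $M,N$ be $R$-modules such that $M$ has a rank and $M\otimes_RN$ is reflexive. Lemma \ref{filt} provides exact sequences
\begin{equation}\label{four}
\Tor_1^R(M,N)\xrightarrow{\partial_i}L_{i+1}\otimes_RN\to L_i\otimes_RN\to M\otimes_RN\to0
\end{equation}
for $0\le i<q$. Suppose that $L_{i+1}\otimes_RN$ is reflexive, as it is when $i=q-1$. Since $\Tor_1^R(M,N)$ is torsion, we get $\partial_i=0$. Then $L_i\otimes_RN$ is reflexive by \ref{gor}(1). By descending induction, $\partial_0=0$ and $L_0\otimes_RN\cong M\otimes_SN$ is reflexive.

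In view of \ref{radical}(3), the condition $\src$ for $S$ now yields $\Tor^S_{>0}(M,N)=0$. By \eqref{base} the map $\partial_0$ is then injective, so that $\Tor_1^R(M,N)=0$. Lemma \ref{step}(2) completes the proof.
\end{proof}

The passage from Tor to Ext is an argument of Jothilingam \cite{J}, which we include for completeness.

\begin{lem}[Jothilingam]\label{Joth}
Let $M$ be a Tor-rigid $R$-module. If $\Ext_R^n(M,M)=0$ for some $n>0$, then $\pd_RM<n$.
\end{lem}

\begin{proof}
We may assume that $M\ne0$. By \ref{transpose}(2) we have $\Tor_1^R(\Tr\Omega^nM,M)=0$, and hence $\Tor_{>0}^R(\Tr\Omega^nM,M)=0$. The same exact sequence now gives $\Ext_R^n(M,R)\otimes_RM=0$, that is, $\Ext^n_R(M,R)=0$. Using \ref{transpose}(1), we obtain
\begin{align*}
\Tor_1^R(\Tr\Omega^{n-1}M,\Omega^{n-1}M)&\cong\Tor_n^R(\Tr\Omega^{n-1}M,M)\\
&\cong\Tor_{n+1}^R(\Tr\Omega^nM,M)=0.
\end{align*}
Thus $\Omega^{n-1}M$ is free by \ref{transpose}(3).
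\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Combine Theorems \ref{AL} and \ref{ascent}(1) with Lemma \ref{Joth}.
\end{proof}

Auslander's theorem on torsion in tensor products \cite[(3.1)]{Au} now extends, with the same proof.

\begin{cor}\label{torsion}
Let $R$ be a domain that is a $p$-radical extension of a regular local ring. Let $M,N$ be nonzero $R$-modules such that $M\otimes_RN$ is torsionfree. Then $M$ and $N$ are torsionfree, and $\Tor_{>0}^R(M,N)=0$.
\end{cor}

\begin{proof}
Let $T$ be the torsion submodule of $M$, and set $\overline M=M/T$. The map $T\otimes_RN\to M\otimes_RN$ is zero, so $\overline M\otimes_RN\cong M\otimes_RN$ is torsionfree. Embed $\overline M$ in a free module, with cokernel $C$. Then $\Tor_1^R(C,N)$ is a torsion submodule of $\overline M\otimes_RN$, and hence is zero. Theorem \ref{A}(1) gives $\Tor_{>0}^R(C,N)=0$, and so $\Tor^R_{>0}(\overline M,N)=0$. Consequently the zero map $T\otimes_RN\to M\otimes_RN$ is injective. As $N\ne0$, this forces $T=0$. The same argument applies to $N$.
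\end{proof}

\section{On a conjecture of Huneke and Wiegand}

Lemma \ref{filt} is no longer available once the equations are deformed. In this section we extract from it a numerical statement on Artinian rings that is strong enough to control their deformations. Consider the following \emph{length inequality} for an Artinian local ring $A$.
\begin{quote}
\begin{enumerate}
\item[$\li$] For all $A$-modules $M$ and $N$ one has
$$
\ell_A(M\otimes_AN)\,\ell_A(A)\ge\ell_A(M)\,\ell_A(N),
$$
and equality implies $\Tor^A_{>0}(M,N)=0$.
\end{enumerate}
\end{quote}

\begin{prop}\label{length}
\begin{enumerate}[\rm(1)]
\item An Artinian local principal ideal ring satisfies $\li$.
\item If an Artinian local ring $B$ of characteristic $p$ satisfies $\li$, then so does every $p$-radical extension $A$ of $B$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $e$ be the length of the ring. Write $M$ and $N$ as direct sums of nonzero cyclic modules, of lengths $m_i$ and $n_j$ respectively. The inequality reads
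$$
e\sum_{i,j}\min\{m_i,n_j\}\ge\sum_{i,j}m_in_j,
$$
and it holds term by term. Equality forces $\max\{m_i,n_j\}=e$ for all $i,j$. Then one member of each pair of summands is free, and the higher Tor modules vanish.

(2) We may assume that $A=B[Y]/(Y^q-a)$. The function $\ell=\ell_B$ is a constant multiple of $\ell_A$ on $A$-modules, so we can use it to test $\li$. Take the filtration of $A\otimes_BM$ given by Lemma \ref{filt}. By right exactness of the tensor product,
\begin{equation}\label{bound}
\ell(L_i\otimes_AN)\le(q-i)\,\ell(M\otimes_AN)\quad\text{for }0\le i\le q.
\end{equation}
The case $i=0$ and the condition $\li$ for $B$ give
$$
\ell(M\otimes_AN)\,\ell(A)=q\,\ell(M\otimes_AN)\,\ell(B)\ge\ell(M\otimes_BN)\,\ell(B)\ge\ell(M)\,\ell(N).
$$
Suppose that the two ends are equal. Then $\ell(M\otimes_BN)=q\,\ell(M\otimes_AN)$ and $\Tor^B_{>0}(M,N)=0$. By \eqref{base} the sequence
$$
0\to\Tor_1^A(M,N)\to L_1\otimes_AN\to M\otimes_BN\to M\otimes_AN\to0
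$$
is exact. Counting lengths and applying \eqref{bound} with $i=1$, we find
$$
\ell(\Tor_1^A(M,N))=\ell(L_1\otimes_AN)-(q-1)\,\ell(M\otimes_AN)\le0.
$$
Hence $\Tor_1^A(M,N)=0$, and Lemma \ref{step}(2) gives $\Tor^A_{>0}(M,N)=0$.
\end{proof}

The point of $\li$ is that a maximal Cohen--Macaulay tensor product produces the case of equality.

\begin{thm}\label{mcm}
Let $R$ be a Cohen--Macaulay local ring with a system of parameters $\xx$ such that $A=R/\xx R$ satisfies $\li$. Let $M,N$ be maximal Cohen--Macaulay $R$-modules, and assume that $M$ has a rank. If $M\otimes_RN$ is maximal Cohen--Macaulay, then $\Tor_{>0}^R(M,N)=0$.
\end{thm}

\begin{proof}
Let $r$ be the rank of $M$, and write $\overline L=L/\xx L$ for an $R$-module $L$. If $L$ is maximal Cohen--Macaulay, then $\ell_A(\overline L)$ is its multiplicity with respect to $\xx$. The associativity formula for multiplicities gives
$$
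\ell_A(\overline L)=\sum_\p\ell_{R_\p}(L_\p)\,e(\xx;R/\p),
$$
where $\p$ runs through the minimal primes of $R$. Since $M_\p$ is free of rank $r$ at these primes, we get $\ell_A(\overline M)=r\,\ell_A(A)$ and
$$
\ell_A(\overline M\otimes_A\overline N)=\ell_A(\overline{M\otimes_RN})=r\,\ell_A(\overline N).
$$
Thus equality holds in $\li$ for the pair $\overline M,\overline N$. As $\xx$ is regular on both $R$ and $M$, it follows that
$$
\Tor_i^R(M,\overline N)\cong\Tor_i^A(\overline M,\overline N)=0\quad\text{for all }i>0.
$$
Finally, if $x\in\m$ is regular on a module $L$ and $\Tor_i^R(M,L/xL)=0$, then $x$ acts surjectively on $\Tor_i^R(M,L)$, which is zero by Nakayama's lemma. Applying this to the elements of the $N$-regular sequence $\xx$, one at a time, we obtain $\Tor^R_{>0}(M,N)=0$.
\end{proof}

\begin{cor}\label{dimone}
Let $R$ be a one-dimensional Gorenstein local ring with a nonzerodivisor $t\in\m$ such that $R/tR$ satisfies $\li$. Then every $R$-module that has a rank is Tor-rigid.
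\end{cor}

\begin{proof}
Let $M$ have a rank, and suppose that $\Tor_1^R(M,N)=0$. The module $\Omega N$ is maximal Cohen--Macaulay. By \ref{gor}(2) there are exact sequences
$$
0\to\Omega N\xrightarrow{\alpha}F\to N\to0,\qquad 0\to\Omega N\xrightarrow{\beta}G\to N'\to0,
$$
with $F,G$ free and $N'$ maximal Cohen--Macaulay. Since $\Ext^1_R(N',F)=0$, the map $\alpha$ factors through $\beta$. By hypothesis $M\otimes_R\alpha$ is injective, and hence so is $M\otimes_R\beta$. This means that $\Tor_1^R(M,N')=0$.

It follows that $\Omega M\otimes_RN'$ embeds in a direct sum of copies of $N'$. As $\dim R=1$, it is maximal Cohen--Macaulay. The module $\Omega M$ is maximal Cohen--Macaulay and has a rank, so Theorem \ref{mcm} yields $\Tor^R_{>0}(\Omega M,N')=0$. Therefore, for every $i\ge2$,
$$
\Tor_i^R(M,N)\cong\Tor_{i-1}^R(M,\Omega N)\cong\Tor_i^R(M,N')\cong\Tor^R_{i-1}(\Omega M,N')=0.\qedhere
$$
\end{proof}

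To deduce $\hwc$ we need two known results. They are recorded in \cite{CT} as Lemma 5.13 and Theorem 5.5; we state the first only in the case that we use.

\begin{lem}[Huneke--Jorgensen {\cite[(5.9)]{HJ}}]\label{HJ}
Let $R$ be a one-dimensional Gorenstein local domain, and let $M$ be a torsionfree $R$-module. Then $M\otimes_RM^\ast$ is torsionfree if and only if $\Ext^1_R(M,M)=0$.
\end{lem}

\begin{thm}[Auslander \cite{Au}; see {\cite[(3.4)]{CD}}]\label{codimone}
Let $M$ be a torsionfree module over a Cohen--Macaulay local ring $R$. If $M$ is locally free at all primes of height at most one and $M\otimes_RM^\ast$ is reflexive, then $M$ is free.
\end{thm}

\begin{proof}[Proof of Theorem \ref{B}]
The ring $R/tR$ is Gorenstein by \ref{radical}(3), and hence so is $R$. By Proposition \ref{length}, $R/tR$ satisfies $\li$. The first two assertions now follow from Corollary \ref{dimone} and Lemma \ref{Joth}.

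Let $R$ be a domain, so that every module has a rank. If $M$ is torsionfree and $M\otimes_RM^\ast$ is reflexive, then $\Ext_R^1(M,M)=0$ by Lemma \ref{HJ}. Thus $M$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
The ring $R$ satisfies $\src$ by Theorems \ref{SRT} and \ref{ascent}(2).

Suppose that $R$ is a domain; then so is its subring $S$. Let $M$ be a torsionfree $R$-module such that $M\otimes_RM^\ast$ is reflexive. Take a prime $\p$ of $R$ of height one, and put $\q=\p\cap S$. Then $S_\q$ is a one-dimensional domain of embedding dimension at most two. Choose $t\in\q S_\q\setminus\q^2S_\q$. The ring $S_\q/tS_\q$ is an Artinian principal ideal ring, and $R_\p/tR_\p$ is a $p$-radical extension of it by \ref{radical}(2). Theorem \ref{B} shows that $M_\p$ is free. Since $R$ is Cohen--Macaulay, Theorem \ref{codimone} implies that $M$ is free.
\end{proof}

In each odd dimension at least three there is a hypersurface domain with a nonfree maximal Cohen--Macaulay module $M$ such that $M\otimes_RM^\ast$ is torsionfree; see \cite[(3.12)]{CD} or \cite[Proposition 5.9]{CT}. This cannot happen over the rings of Theorem \ref{A}(1), whatever their codimension.

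\begin{cor}\label{tfree}
Let $R$ be a domain that is a $p$-radical extension of a regular local ring. If $M$ is a maximal Cohen--Macaulay $R$-module and $M\otimes_RM^\ast$ is torsionfree, then $M$ is free.
\end{cor}

\begin{proof}
We may assume that $M\ne0$. Corollary \ref{torsion} gives $\Tor^R_{>0}(M,M^\ast)=0$. For Tor-independent nonzero modules over a complete intersection one has the depth formula \cite[(2.5)]{HW}, which here reads
$$
\depth(M\otimes_RM^\ast)=\depth M+\depth M^\ast-\depth R.
$$
Hence $M\otimes_RM^\ast$ is maximal Cohen--Macaulay, and so reflexive. Now apply Theorem \ref{A}(2).
\end{proof}

\section{Further remarks on the Huneke--Wiegand conjecture}

We first check that our theorems apply to domains of arbitrarily large codimension.

\begin{eg}\label{isolated}
Fix a prime $p$ and integers $c,d\ge1$. Let $k=\FF_p(s_{ij})$, where the $s_{ij}$ with $1\le i\le c$ and $1\le j\le d$ are indeterminates. Put $S=k[X_1,\dots,X_d]_{(X_1,\dots,X_d)}$ and
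$$
R=S[Y_1,\dots,Y_c]\Big/\Big(Y_i^p-\sum_{j=1}^ds_{ij}X_j^p\ \Big|\ 1\le i\le c\Big).
$$
The equations lie in $(X,Y)^2$, so $R$ is a complete intersection of dimension $d$ and codimension $c$. After inverting $X_l$ one can solve them for $s_{1l},\dots,s_{cl}$. Hence $R[1/X_l]$ is a localization of a polynomial ring over $\FF_p$. Since the $X_l$ are nonzerodivisors and form a system of parameters, $R$ is a domain with an isolated singularity. It is normal if $d\ge2$. By Theorem \ref{A}, every $R$-module is Tor-rigid and $R$ satisfies $\hwc$.
\end{eg}

\begin{eg}
(1) Let $l_1,\dots,l_c$ be distinct odd primes, and let
$$
R=\ZZ_{(2)}[2\sqrt{l_1},\dots,2\sqrt{l_c}\,]\cong\ZZ_{(2)}[Y_1,\dots,Y_c]/(Y_1^2-4l_1,\dots,Y_c^2-4l_c).
$$
The isomorphism holds because $\QQ(\sqrt{l_1},\dots,\sqrt{l_c})$ has degree $2^c$ over $\QQ$. Thus $R$ is a one-dimensional local complete intersection domain of codimension $c$, with $R/2R=\FF_2[Y_1,\dots,Y_c]/(Y_1^2,\dots,Y_c^2)$. By Theorem \ref{B}, every $R$-module is Tor-rigid and $R$ satisfies $\hwc$.

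(2) Theorem \ref{B} also applies, with $t=p$, to the group ring $\ZZ_p[G]$ of a finite abelian $p$-group $G$.
\end{eg}

The next remark shows that the main hypotheses cannot simply be omitted.

\begin{rmk}
(1) The rank hypothesis in Theorem \ref{B} is needed. Let $k$ be a field of characteristic $p$ and $R=k[[X,Y]]/(XY)$. Then $R/(X-Y)$ is a principal ideal ring, but $\Tor_1^R(R/(X),R/(Y))=0$ and $\Tor_2^R(R/(X),R/(Y))\ne0$.

(2) Over any field $k$, the domain $R=k[[X,Y,Z,U]]/(XZ-YU)$ has the nonfree ideal $I=(X,Y)$ with $\Ext^1_R(I,I)=0$; see \cite[Example 4.3]{CT}. By Lemma \ref{Joth}, $I$ is not Tor-rigid. Since $R/(X-Z,Y,U)$ is a principal ideal ring, the rigidity assertion of Theorem \ref{B} does not extend to all dimensions.

(3) For $k=\mathbb C$, the ring in (2) is obtained from a regular local ring by adjoining one square root. So the exponents in Theorem \ref{A}(1) cannot be chosen independently of the characteristic.
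\end{rmk}

Finally, the method of Section 4 cannot reach all complete intersections, because $\li$ may fail for them.

\begin{eg}
Let $k$ be any field, and let
$$
A=k[[X,Y]]/\big(XY,\ (X-Y^2)(Y-X^2)\big).
$$
This is a complete intersection of length $6$. The modules $M=A/(X)$ and $N=A/(Y-X^2)$ both have length $3$, whereas $M\otimes_AN\cong k$. Since $1\cdot6<3\cdot3$, the ring $A$ does not satisfy $\li$.
\end{eg}

By Corollary \ref{dimone} and Lemmas \ref{Joth} and \ref{HJ}, if a Gorenstein Artinian local ring satisfies $\li$, then every one-dimensional domain deforming it satisfies $\hwc$. This leads to our closing question.

\begin{ques}
Which Artinian complete intersections satisfy $\li$? Is there one of embedding dimension at least two that contains $\QQ$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Au} M. Auslander, Modules over unramified regular local rings, \emph{Illinois J. Math.} \textbf{5} (1961), 631--647.

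\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{AR} M. Auslander and I. Reiten, On a generalized version of the Nakayama conjecture, \emph{Proc. Amer. Math. Soc.} \textbf{52} (1975), 69--74.

\bibitem{AM} L. L. Avramov and C. Miller, Frobenius powers of complete intersections, \emph{Math. Res. Lett.} \textbf{8} (2001), 225--232.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Ce} O. Celikbas, Vanishing of Tor over complete intersections, \emph{J. Commut. Algebra} \textbf{3} (2011), 169--206.

\bibitem{CD} O. Celikbas and H. Dao, Necessary conditions for the depth formula over Cohen--Macaulay local rings, \emph{J. Pure Appl. Algebra} \textbf{218} (2014), 522--530. (Numbering as quoted in \cite{CT}.)

\bibitem{CT} O. Celikbas and R. Takahashi, Auslander--Reiten conjecture and Auslander--Reiten duality, \emph{J. Algebra} \textbf{382} (2013), 100--114.

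\bibitem{CGI} L. W. Christensen, A. Gerko and S. B. Iyengar, Some non-principal rigid ideals in Gorenstein domains of dimension one, arXiv:2608.21666.

\bibitem{D} H. Dao, Decent intersection and Tor-rigidity for modules over local hypersurfaces, \emph{Trans. Amer. Math. Soc.} \textbf{365} (2013), 2803--2821.

\bibitem{Du} S. P. Dutta, On modules of finite projective dimension over complete intersections, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 113--116.

\bibitem{GL} P. A. Garc\'ia-S\'anchez and M. J. Leamer, Huneke--Wiegand conjecture for complete intersection numerical semigroup rings, \emph{J. Algebra} \textbf{391} (2013), 114--124.

\bibitem{HIW} C. Huneke, S. B. Iyengar and R. Wiegand, Rigid ideals in Gorenstein rings of dimension one, \emph{Acta Math. Vietnam.} \textbf{44} (2019), 31--49.

\bibitem{HJ} C. Huneke and D. A. Jorgensen, Symmetry in the vanishing of Ext over Gorenstein rings, \emph{Math. Scand.} \textbf{93} (2003), 161--184.

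\bibitem{HJW} C. Huneke, D. A. Jorgensen and R. Wiegand, Vanishing theorems for complete intersections, \emph{J. Algebra} \textbf{238} (2001), 684--702.

\bibitem{HW} C. Huneke and R. Wiegand, Tensor products of modules and the rigidity of Tor, \emph{Math. Ann.} \textbf{299} (1994), 449--476; Correction, \emph{Math. Ann.} \textbf{338} (2007), 291--293.

\bibitem{J} P. Jothilingam, A note on grade, \emph{Nagoya Math. J.} \textbf{59} (1975), 149--152.

\bibitem{L} S. Lichtenbaum, On the vanishing of Tor in regular local rings, \emph{Illinois J. Math.} \textbf{10} (1966), 220--226.

\bibitem{Ly} J. Lyle, On the totally acyclic condition and the Auslander--Reiten conjecture, arXiv:2610.00022.

\bibitem{Mu} M. P. Murthy, Modules over regular local rings, \emph{Illinois J. Math.} \textbf{7} (1963), 558--565.

\bibitem{O} OpenAI, An explicit counterexample to the Auslander--Reiten conjecture, preprint, September 2026.

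\bibitem{P} S. Pham, A counterexample to the Huneke--Wiegand conjecture, arXiv:2609.07615.

\bibitem{Y} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. \textbf{146}, Cambridge University Press, 1990.

\end{thebibliography}
\end{document}
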